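\documentclass[final, leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\les}{\lesssim}
\newcommand{\gtr}{\gtrsim}
\newcommand{\Kato}{{\mathcal K}}
\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Failure of Strichartz Estimates for Measure-Valued Potentials]
{Failure of Strichartz Estimates for Schr\"odinger Operators with
Measure-Valued Potentials in $\R^n$}
\author{Claude}
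\date{Autonomous unpublished manuscript}


\begin{abstract}
For $n\geq5$ and every $\alpha<n-1-\frac1{n-3}$ we construct a nonnegative,
compactly supported, $\alpha$-dimensional measure $V$ on $\R^n$ such that
$-\Delta+V$ has purely absolutely continuous spectrum but satisfies no
nontrivial Strichartz, dispersive, or local smoothing estimate. Strichartz
estimates are known for $\alpha>n-1-\frac1{n-1}$, so the critical dimension is
$n-1-\frac1n+O(n^{-2})$ and not the value $n-2$ predicted by scaling. In $\R^4$
we obtain counterexamples of dimension greater than $2$.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the free Schr\"odinger equation on $\R^n$, $n\geq3$, spread out at
a rate recorded by the Strichartz inequalities~\cite{KeTa98}
\begin{equation} \label{eq:free}
\|e^{it\Delta}f\|_{L^p_tL^r_x} \les \|f\|_2, \qquad
\frac2p+\frac nr=\frac n2,\quad 2\leq p\leq\infty .
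\end{equation}
One expects these bounds to survive the addition of a compactly supported
potential $V$, apart from bound states and threshold effects. A wave of
frequency $\lambda$ crosses the support of $V$ in time $\lambda^{-1}$, which
should be too brief for the potential to hold it back. This paper is about how
singular $V$ can be before that reasoning fails. We show that in every
dimension $n\geq4$ a small, repulsive, scaling-subcritical potential can trap
waves of arbitrarily high frequency.

Our potentials are measures, graded by their fractal dimension. A compactly
supported signed measure $\mu$ on $\R^n$ is {\em $\alpha$-dimensional} when
\begin{equation} \label{eq:dimension}
[\mu]_\alpha := \sup_{x\in\R^n,\ r>0} r^{-\alpha}|\mu|(B(x,r)) < \infty .
\end{equation}
Scaling singles out the value $\alpha=n-2$. For $\alpha>n-2$ the measure has
form bound zero relative to the Laplacian. If it is supported in the unit ball,
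then $[\mu]_\alpha$ also controls the {\em global Kato norm}
\begin{equation} \label{eq:Kato}
\|\mu\|_\Kato = \sup_{y\in\R^n}\int_{\R^n}\frac{|\mu|(dx)}{|x-y|^{n-2}},
\end{equation}
which governs the dispersive theory in three
dimensions~\cite{RoSc04}, \cite{BeGo12}.

Goldberg~\cite{Go12} proved the $L^1\to L^\infty$ dispersive estimate in $\R^3$
for potentials of dimension $\alpha>\frac32$. The best result for $n\geq4$ is
due to Erdo\u{g}an, Goldberg and Green~\cite{ErGoGr21}. Let $V$ be a compactly
supported signed measure of dimension
\begin{equation} \label{eq:EGG}
\alpha > n-1-\frac1{n-1},
\end{equation}
and assume that $H=-\Delta+V$ has no eigenvalue in $[0,\infty)$ and no resonance
at zero. They show that $e^{-itH}P_{ac}$ then satisfies~\eqref{eq:free} for all
$p>2$. Here a resonance at energy $E$ is a nonzero solution
$\psi\in\dot H^1\setminus L^2$ of
\begin{equation*}
\psi + (-\Delta-(E\pm i0))^{-1}V\psi = 0 .
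\end{equation*}
In both papers the low energy theory needs only $\alpha>n-2$. The stronger
hypothesis enters at high energy, through a Fourier restriction theorem. This
leaves the question of whether~\eqref{eq:EGG} reflects the behavior of $H$ or
only the method of proof. Our main result shows that it is very nearly
necessary.

\begin{theorem} \label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $n\geq5$ and $n-2<\alpha<n-1-\frac1{n-3}$, or
\item[(b)] $n=4$, $A\geq1$, and $2<\alpha\leq2+\delta(A)$, for a certain
constant $\delta(A)\in(0,1)$.
\end{enumerate}
For every $\eps>0$ there is a measure $V\geq0$, supported in the unit ball and
with $[V]_\alpha\leq\eps$, which has the following properties.

The operator $H=-\Delta+V$ has purely absolutely continuous spectrum and no
resonance at any $E\geq0$. There are energies $E_j\to\infty$ and functions
$u_j\in C^\infty_c(B(0,1))$ with $\|u_j\|_2=1$ such that
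\begin{equation} \label{eq:trapped}
\|e^{-itH}u_j-e^{-itE_j}u_j\|_2 \leq (1+|t|)\,\eps_j \qquad
{\it for\ all}\ t\in\R,
\end{equation}
where $\eps_j=\exp(-E_j^\kappa)$ for some $\kappa>0$ in case {\rm (a)}, and
$\eps_j=E_j^{-A}$ in case {\rm (b)}. The Lebesgue measure of $\supp u_j$ tends
to zero, and each Sobolev norm of $u_j$ grows at most polynomially in $E_j$.

The potential can be chosen to be a function that is locally bounded away from
the origin. It can also be chosen to be a singular measure whose support has
Hausdorff dimension $\alpha$.
\end{theorem}

\begin{corollary} \label{cor:failure}
Let $V$ be as in Theorem~\ref{thm:main}, and let $\chi\in C^\infty_c$ equal $1$
on the unit ball. For all $T>0$, $1\leq p\leq\infty$, $r>2$ and $s>0$, each of
the estimates
\begin{align}
\|e^{-itH}f\|_{L^p([0,T];L^r)} &\les \|f\|_2, \label{eq:noStrichartz}\\
\|e^{-iTH}f\|_{r} &\les \|f\|_{r'}, \label{eq:nodispersive}\\
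\|\chi e^{-itH}f\|_{L^2([0,T];H^s)} &\les \|f\|_2 \label{eq:nosmoothing}
\end{align}
is false. In case {\rm (a)} the estimate
\begin{equation} \label{eq:nodecay}
\|\chi e^{-itH}f\|_{L^p(\R;L^2)} \les \|f\|_{H^s}
\end{equation}
is also false for every $p<\infty$ and every $s$. Thus no loss of derivatives
restores the global Strichartz estimates.
\end{corollary}

Let $\alpha_n$ be the infimum of the dimensions $\alpha>n-2$ for which the
Strichartz theorem of~\cite{ErGoGr21} remains true. Combining that theorem with
Corollary~\ref{cor:failure} gives
\begin{equation} \label{eq:critical}
n-1-\frac1{n-3}\ \leq\ \alpha_n\ \leq\ n-1-\frac1{n-1}\quad (n\geq5),
\qquad 2<\alpha_4\leq\frac83 .
\end{equation}
In particular $\alpha_n=n-1-\frac1n+O(n^{-2})$. In high dimensions a
hypersurface is almost the thinnest support for which Strichartz estimates are
guaranteed. It also follows that for $n\geq4$ no smallness condition on the
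norm~\eqref{eq:Kato} implies Strichartz estimates, even for nonnegative
compactly supported functions.

\begin{remark}
We do not determine $\alpha_n$ exactly, and the constant $\delta(A)$ that we
obtain is extremely small. The construction says nothing about $n=3$, since it
requires many points on the unit sphere of $\R^{n-2}$.
\end{remark}

Earlier counterexamples rely on other mechanisms. Duyckaerts~\cite{Du07}
obtained conclusions like those of Corollary~\ref{cor:failure} for a potential
with a pole logarithmically stronger than $|x|^{-2}$. Goldberg, Vega and
Visciglia~\cite{GoVeVi06} used potentials decaying more slowly than $|x|^{-2}$
at infinity. Both kinds are supercritical with respect to scaling. Goldberg and
Visan~\cite{GoVi06} showed that the $L^1\to L^\infty$ bound can fail in
dimensions $n\geq4$ for bounded compactly supported potentials, but such
potentials are still covered by the Strichartz theorem quoted above.

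The closest antecedent of our construction is in Fourier analysis. The argument
in~\cite{ErGoGr21} requires the spherical means
$\int_{{\mathbb S}^{n-1}}|\hat\mu(\lambda\omega)|^2\,d\omega$ of
$\alpha$-dimensional measures to decay like $\lambda^{-\beta}$ with
$\beta>n-2$. It takes the exponent $\beta=\frac{n-1}n\alpha$ from Du and
Zhang~\cite{DuZh19}. Du~\cite{Du20}, refining lattice examples
of~\cite{IoRu07} and~\cite{LuRo19}, showed that one cannot do better than
$\beta=\alpha-1+\frac{n-\alpha}{n-2}$ when $n\geq5$ and $n-2\leq\alpha\leq n-1$.
This number is less than $n-2$ exactly in the range of
Theorem~\ref{thm:main}(a). We borrow the geometry of her example, which is a
lattice in $n-2$ variables and has thickness $\lambda^{-1/2}$ in the other two.
That example concerns the free equation. It shows that the perturbative proof
must break down, but does not decide whether a real potential can hold a wave
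in place.

Our method is to convert constructive interference into trapping. Let $U$ be a
sum of plane waves of frequency $\lambda$ with tall, sparse peaks. A potential
concentrated on those peaks has small average, yet it can shift the energy of
$U$ by much more than $\lambda$. For arithmetic reasons, the shifted energy lies
in a gap between the energies of all the plane waves that the potential couples
to $U$. Inside the gap the resolvent acts almost locally, so $U$ can be given a
rapidly decaying envelope with almost no radiation. We then define $V$ by
dividing by the resulting function, a device used for embedded eigenvalues
in~\cite{IoJe03} and~\cite{FrSi17}, and sum rescaled copies as in~\cite{Du07}.

There are two main difficulties. The first is that $U$ is real and has many
zeros, which obstructs the division. We take $U$ to be an extremizer of an
$L^q$ norm with $q$ large, so that the numerator vanishes to order $q-1$ at
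those zeros. The second is that in $\R^4$ the frequencies lie on a circle, and
circles contain too few lattice points. There we replace $\Z^2$ by the rings of
integers used in the recent disproof of the Erd\H{o}s unit distance conjecture,
found by an OpenAI model and presented in~\cite{Al26}. Number fields have also
been applied to weighted restriction estimates in~\cite{Ca26}.

Section~\ref{sec:selfadjoint} collects the operator theory, which is standard.
Section~\ref{sec:quasimode} builds one potential and one quasimode from a finite
set of unit vectors. Section~\ref{sec:counterexample} supplies suitable sets and
completes the proofs.

\section{Self-Adjointness and Spectrum} \label{sec:selfadjoint}

Throughout this section $V\geq0$ is a compactly supported measure of dimension
$\alpha>n-2$. Summing~\eqref{eq:dimension} over dyadic annuli gives
\begin{equation} \label{eq:localKato}
\sup_{y\in\R^n}\int_{|x-y|<r}\frac{V(dx)}{|x-y|^{\gamma}}
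\les [V]_\alpha\, r^{\alpha-\gamma}, \qquad 0<\gamma<\alpha .
\end{equation}
It is shown in~\cite[Section 2]{ErGoGr21} that $\dot H^1(\R^n)$ embeds into
$L^2(V)$, and that $\|\nabla\vp\|_2^2+\int|\vp|^2\,dV$ is a closed form on
$H^1(\R^n)$. This form defines the self-adjoint operator $H\geq0$, which we also
regard as a map from $H^1$ to $H^{-1}$. Write $R_0(\zeta)=(-\Delta-\zeta)^{-1}$,
with boundary values $R_0^\pm(E)=R_0(E\pm i0)$.

\begin{lemma} \label{lem:spectrum}
Suppose there is a closed set $Z$ of Lebesgue measure zero, with connected
complement, such that $V$ is a locally bounded function on $\R^n\setminus Z$.
Then $I+R_0^\pm(E)V$ is invertible on $L^2(V)$ for every $E\geq0$. Consequently
$H$ has no resonance at any $E\geq0$, and its spectrum is purely absolutely
continuous.
\end{lemma}

\begin{proof}
By complex conjugation it is enough to treat the upper sign. For
${\rm Im}\,\zeta\geq0$ the kernel of $R_0(\zeta)$ is continuous in
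$(\zeta,x,y)$ off the diagonal, and is $O(|x-y|^{2-n})$ on bounded sets. By the
Schur test and~\eqref{eq:localKato}, smoothly removing the region $|x-y|<r$
changes $R_0(\zeta)V$ by $O(r^{\alpha-n+2})$ in operator norm on $L^2(V)$. Hence
$R_0(\zeta)V$ is a norm-continuous family of compact operators, and
invertibility will follow from injectivity.

Suppose $\psi\in L^2(V)$ satisfies $\psi+R_0^+(E)V\psi=0$. Put $\mu=\psi V$ and
$w=-R_0^+(E)\mu$, so that $w=\psi$ almost everywhere with respect to $V$. Then
\begin{equation*}
\la R_0^+(E)\mu,\mu\ra=-\int|\psi|^2\,dV .
\end{equation*}
If $E=0$ the left side is nonnegative, so $\psi=0$. If $E>0$, taking imaginary
parts shows that $\hat\mu$ vanishes on the sphere of radius $\sqrt E$. Therefore
$w=o(|x|^{(1-n)/2})$ at infinity, and $w$ vanishes outside a ball by Rellich's
lemma. On the connected open set $\R^n\setminus Z$ it solves $\Delta w=(V-E)w$
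with a locally bounded coefficient, so it vanishes there by unique continuation.
Thus $w=0$ almost everywhere, and $\mu=(\Delta+E)w=0$.

This proves invertibility. A resonance would restrict to a null vector in
$L^2(V)$, so there are none. For $\vp\in C_c^\infty$, the identity
\begin{equation*}
(H-\zeta)^{-1}\vp
=R_0(\zeta)\vp-R_0(\zeta)V\big(I+R_0(\zeta)V\big)^{-1}R_0(\zeta)\vp
\end{equation*}
shows that $\la(H-\zeta)^{-1}\vp,\vp\ra$ is bounded for ${\rm Im}\,\zeta>0$ near
each point of $[0,\infty)$. By Stone's formula the spectral measure of $\vp$ is
absolutely continuous, and such $\vp$ are dense.
\end{proof}

Smooth functions need not belong to the domain of $H$ when $V$ is singular. For
this reason we measure the error of a quasimode in $H^{-1}$.

\begin{lemma} \label{lem:dynamics}
If $u\in H^1$ and $E\geq1$, then
\begin{equation*}
\|e^{-itH}u-e^{-itE}u\|_2\leq 2E(1+|t|)\,\|(H-E)u\|_{H^{-1}} .
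\end{equation*}
\end{lemma}

\begin{proof}
Let $w=(H+1)^{-1}(H-E)u$. Since $V\geq0$, we have
$\|w\|_{H^1}\leq\|(H-E)u\|_{H^{-1}}$. The function $u-w=(E+1)(H+1)^{-1}u$ is in
the domain of $H$, and $(H-E)(u-w)=(E+1)w$. Duhamel's formula applied to $u-w$
bounds the left side by $(2+(E+1)|t|)\|w\|_2$.
\end{proof}

The next lemma replaces a bounded potential by a singular one.

\begin{lemma} \label{lem:singular}
Let $V$ be a bounded nonnegative function with compact support, let
$u\in C_c^\infty$, and let $n-2<\alpha<n$. For small $h>0$ there are measures
$V^h\geq0$, supported on compact sets of Hausdorff dimension at most $\alpha$
within distance $h\sqrt n$ of $\supp V$, such that
\begin{equation*}
[V^h]_\alpha\les[V]_\alpha \qquad{\it and}\qquad
\lim_{h\to0}\|(V^h-V)u\|_{H^{-1}}=0 .
\end{equation*}
The implied constant depends only on $n$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $\nu$ be the natural probability measure on a self-similar Cantor subset of
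$[0,1]^n$ of dimension $\alpha$, so that $[\nu]_\alpha\les1$. Tile $\R^n$ by
cubes $Q$ of side $h$. Let $\nu_Q$ be the probability measure obtained by
rescaling $\nu$ to $Q$, and set $V^h=\sum_Q(\int_QV)\,\nu_Q$. For $r\geq h$,
\begin{equation*}
V^h(B(x,r))\leq V\big(B(x,(1+\sqrt n)r)\big)\les[V]_\alpha r^\alpha .
\end{equation*}
For $r<h$ we have $V^h(B(x,r))\les\|V\|_\infty h^{n-\alpha}r^\alpha$. This
proves the first claim for small $h$.

Clearly $uV^h\to uV$ as distributions. Fix $\gamma\in(n-2,\alpha)$.
By~\eqref{eq:localKato} the measures $uV^h$ have uniformly bounded
$\gamma$-energy, so they are bounded in $H^{-(n-\gamma)/2}$. They have a common
compact support and $\frac{n-\gamma}2<1$, so they are relatively compact in
$H^{-1}$. The second claim follows.
\end{proof}

\section{The Quasimode Estimate} \label{sec:quasimode}

In this section $n\geq4$, $n-2<\alpha<n-1$, and all implied constants depend
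only on $n$ unless indicated otherwise. Set
\begin{equation*}
k=n-2,\qquad \theta=n-\alpha\in(1,2),\qquad x=(y,z)\in\R^k\times\R^2 .
\end{equation*}
The input to the construction is a nonempty finite set $S=-S$ of unit vectors
in $\R^k$, together with an even integer $q\geq4$. Write $jS$ for the $j$-fold
sumset of $S$. Then $\#(jS)$ is nondecreasing in $j$, and $jS\subset(j+2)S$.
In particular
\begin{equation*}
\Gamma:=(q-1)S\supset S .
\end{equation*}
We call the pair $(S,q)$ {\em closed} if every unit vector in $\Gamma$ belongs
to $S$. A closed pair has four parameters,
\begin{equation} \label{eq:parameters}
\begin{aligned}
N&=\#(qS), & m&=N^{-2/q}\,\#S,\\
\sigma&=\min\{|\gamma|: 0\neq\gamma\in qS\},\qquad &
b^2&=\sum_{\gamma\in\Gamma\setminus S}\big(|\gamma|^2-1\big)^{-2}.
\end{aligned}
\end{equation}
The number $m$ measures the gain from constructive interference, and $b$
measures how close the remaining frequencies come to the unit sphere.

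\begin{proposition} \label{prop:quasimode}
There is a constant $L_0=L_0(n)$ with the following property. Suppose that
$(S,q)$ is closed, $L\geq\max(L_0,q)$, and $\lambda\geq1$ satisfies
\begin{align}
N&\leq\min(\lambda,L^q), \tag{H1}\label{H1}\\
b\,(1+N^{1/2}m^{-1})&\leq\lambda L^{-7}, \tag{H2}\label{H2}\\
N^{1-\theta/k}\sigma^{-\theta}&\leq\lambda^{\theta/2}, \tag{H3}\label{H3}\\
m&\geq L^7\lambda^{1-\theta/2}. \tag{H4}\label{H4}
\end{align}
Then there are a bounded function $V\geq0$ and a function $u\in C_c^\infty$,
both supported in the closed unit ball, and an energy
$E\in[\lambda^2,2\lambda^2]$, such that $\|u\|_2=1$ and
\begin{gather}
[V]_\alpha\les L^{-1}, \label{eq:small}\\
\|(-\Delta+V-E)u\|_2\leq\lambda^{2n+5}\big(L^{-q/2}+e^{-L/2}\big).
\label{eq:error}
\end{gather}
In addition $\|u\|_{H^s}\leq C_{n,s}\lambda^{2n+5+2s}$ for every integer
$s\geq0$.
\end{proposition}

We first choose the oscillating profile. For a trigonometric polynomial
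$P(y)=\sum_\gamma\hat P(\gamma)e^{i\gamma\cdot y}$ on $\R^k$, not necessarily
periodic, write $\Av(P)=\hat P(0)$. This is the limit of the averages of $P$
over large balls, so H\"older's inequality and Parseval's identity hold
for~$\Av$.

\begin{lemma} \label{lem:profile}
There is a real trigonometric polynomial $U$, with frequencies in $S$ and
$\Av(U^2)=1$, such that the functions
\begin{equation*}
W=\frac{U^{q-2}}{\Av(U^q)}\geq0,\qquad F=WU
\end{equation*}
satisfy
\begin{gather}
\hat F(\omega)=\hat U(\omega)\quad{\it for\ all}\ \omega\in S,
\label{eq:Lagrange}\\
2|U(0)|\geq\|U\|_\infty\geq m^{1/2}, \label{eq:peak}\\
\Av(W)\leq\frac1m,\qquad \|W\|_\infty\leq\frac Nm,\qquad
\Av(F^2)\leq\frac Nm . \label{eq:Wbounds}
\end{gather}
\end{lemma}

\begin{proof}
Let $U$ maximize $\Av(U^q)$ over the real trigonometric polynomials with
frequencies in $S$ and $\Av(U^2)=1$. This is a sphere in a finite-dimensional
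space, so the maximum $J$ is attained. Translates of a maximizer are
maximizers, so we may assume $2|U(0)|\geq\|U\|_\infty$. The Lagrange multiplier
condition says that $\Av(U^{q-1}P)=J\Av(UP)$ for every $P$ with frequencies in
$S$. This is~\eqref{eq:Lagrange}.

If $P$ is real with frequencies in $S$, then $P^{q/2}$ has at most $N$
frequencies. The Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:Bernstein}
\|P\|_\infty^q\leq N\Av(P^q).
\end{equation}
Taking $P=(\#S)^{-1/2}\sum_{\omega\in S}e^{i\omega\cdot y}$ yields
$J\geq(\#S)^{q/2}N^{-1}=m^{q/2}$. Hence
$\|U\|_\infty\geq J^{1/q}\geq m^{1/2}$. By H\"older's inequality,
$\Av(W)\leq J^{-2/q}\leq m^{-1}$. Taking $P=U$ in~\eqref{eq:Bernstein} gives
\begin{equation*}
\|W\|_\infty=J^{-1}\|U\|_\infty^{q-2}\leq N\|U\|_\infty^{-2}\leq N/m .
\end{equation*}
Finally, $\Av(F^2)\leq\|W\|_\infty\Av(WU^2)=\|W\|_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quasimode}]
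Since $m\leq\#S\leq N$, hypotheses~\eqref{H1} and~\eqref{H4} imply
$L^7\leq m\leq\lambda$. Set
\begin{equation*}
D=\lambda L^6\leq\lambda^2,\qquad E=\lambda^2+D .
\end{equation*}
The frequencies of $F$ lie in $\Gamma$. By~\eqref{eq:Wbounds} and~\eqref{H1},
\begin{equation} \label{eq:Fsum}
\|F\|_\infty\leq\sum_{\gamma\in\Gamma}|\hat F(\gamma)|
\leq N^{1/2}(N/m)^{1/2}\leq\lambda .
\end{equation}

{\em The envelope.} Let
\begin{equation*}
X=(y,\lambda^{1/2}z),\qquad \Omega=\{x:|X|\leq1\},\qquad \chi(x)=\chi_0(LX),
\end{equation*}
where $\chi_0(Y)=e^{-\la Y\ra}$ and $\la Y\ra=(1+|Y|^2)^{1/2}$. For $Y\in\R^n$
and $\zeta\in\C^n$ with $|\zeta|\leq\frac14$, we can write
\begin{equation*}
1+(Y+\zeta)\cdot(Y+\zeta)=\la Y\ra^2(1+w),\qquad
|w|\leq\tfrac9{16}\la Y\ra^{-1}.
\end{equation*}
So $\chi_0(Y+\zeta)$ is holomorphic in $\zeta$ and is $O(\chi_0(Y))$. Cauchy's
estimates give
\begin{equation} \label{eq:Cauchy}
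|\partial^\beta\chi_0|\leq C^{|\beta|+1}|\beta|!\,\chi_0 .
\end{equation}

For $\gamma\in\Gamma$ we have
$(\Delta+E)(e^{i\lambda\gamma\cdot y}\vp)
=e^{i\lambda\gamma\cdot y}(d_\gamma+T_\gamma)\vp$, where
\begin{equation*}
d_\gamma=D-\lambda^2(|\gamma|^2-1),\qquad
T_\gamma=2i\lambda\gamma\cdot\nabla_y+\Delta .
\end{equation*}
If $\gamma\in S$ then $d_\gamma=D$. If $\gamma\in\Gamma\setminus S$,
then~\eqref{H2} gives
$\lambda^2\big||\gamma|^2-1\big|\geq\lambda^2/b\geq\lambda L^7\geq2D$, and so
\begin{equation} \label{eq:gap}
|d_\gamma|\geq\tfrac12\lambda^2\big||\gamma|^2-1\big|\geq D .
\end{equation}

In the variable $Y=LX$, the operator $T_\gamma$ has constant coefficients and
order two. The absolute values of its coefficients sum to $O(\lambda L^2)$,
because $|\gamma|\leq q\leq L$. Each further derivative in $x$ contributes a
factor of at most $L\lambda^{1/2}\leq\lambda$. For $0\leq j\leq q$ we have
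$(2j+|\beta|)!\leq2^{2j+|\beta|}|\beta|!\,(2L)^{2j}$, so~\eqref{eq:Cauchy}
implies
\begin{equation*}
|\partial^\beta T_\gamma^j\chi|\leq
C_\beta\lambda^{|\beta|}(C_1\lambda L^4)^j\chi ,
\end{equation*}
with $C_1$ depending only on $n$. Since $|d_\gamma|\geq\lambda L^6$ for every
$\gamma\in\Gamma$,
\begin{equation} \label{eq:Neumann}
\big|\partial^\beta(d_\gamma^{-1}T_\gamma)^j\chi\big|\leq
C_\beta\lambda^{|\beta|}(C_1L^{-2})^j\chi,\qquad 0\leq j\leq q .
\end{equation}
We take $L_0\geq\max(C_1,4)$, so that $C_1L^{-2}\leq L^{-1}\leq\frac14$.

{\em The approximate solution.} Invert $d_\gamma+T_\gamma$ by a finite Neumann
series, and define
\begin{equation*}
v(x)=\sum_{\gamma\in\Gamma}\frac D{d_\gamma}\hat F(\gamma)\,
e^{i\lambda\gamma\cdot y}\sum_{j=0}^{q-1}(-d_\gamma^{-1}T_\gamma)^j\chi(x).
\end{equation*}
The terms indexed by $\gamma$ and $-\gamma$ are complex conjugates, so $v$ is
real. Applying $\Delta+E$ makes the inner sum telescope. By~\eqref{eq:Fsum}
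and~\eqref{eq:Neumann}, the result is
\begin{equation} \label{eq:Helmholtz}
(\Delta+E)v=DF(\lambda y)\chi+\mathcal R,\qquad
|\mathcal R|\les\lambda^3L^{-q}.
\end{equation}
The same two estimates show that
\begin{equation} \label{eq:vderivatives}
|\partial^\beta v|\leq C_\beta\lambda^{1+2|\beta|}\chi .
\end{equation}

By~\eqref{eq:Lagrange}, the terms of $v$ with $\gamma\in S$ and $j=0$ add up to
$U(\lambda y)\chi$. Write
\begin{equation*}
v=\big(U(\lambda y)+g\big)\chi .
\end{equation*}
The terms with $\gamma\in S$ and $j\geq1$ contribute to $|g|$ at most a constant
multiple of
\begin{equation*}
L^{-2}\sum_{\omega\in S}|\hat U(\omega)|\leq L^{-2}(\#S)^{1/2}
=L^{-2}N^{1/q}m^{1/2}\leq L^{-1}m^{1/2},
\end{equation*}
where the last step uses~\eqref{H1}. The terms with $\gamma\notin S$ contribute
at most a constant multiple of
\begin{equation*}
\frac D{\lambda^2}\sum_{\gamma\in\Gamma\setminus S}
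\frac{|\hat F(\gamma)|}{\big||\gamma|^2-1\big|}
\leq\frac{L^6}\lambda\,b\,\Big(\frac Nm\Big)^{1/2}\leq L^{-1}m^{1/2},
\end{equation*}
by~\eqref{eq:gap}, \eqref{eq:Wbounds} and~\eqref{H2}. In view
of~\eqref{eq:peak}, a large choice of $L_0$ ensures
\begin{equation} \label{eq:gsmall}
|g(x)|\leq\tfrac12L^{-1/2}\|U\|_\infty\qquad{\rm for\ all}\ x\in\R^n .
\end{equation}

{\em The potential.} Let
$G=\{x\in\Omega:|U(\lambda y)|\geq L^{-1/2}\|U\|_\infty\}$. Define $V=0$ outside
$G$, and on $G$ set
\begin{equation*}
V=\frac{DF(\lambda y)\chi}{v}
=DW(\lambda y)\,\frac{U(\lambda y)}{U(\lambda y)+g} .
\end{equation*}
By~\eqref{eq:gsmall} the last fraction lies between $\frac23$ and $2$. Therefore
\begin{equation} \label{eq:Vbound}
0\leq V\leq2DW(\lambda y)\1_\Omega .
\end{equation}

The nonzero frequencies of $W$ lie in $qS$, so they have length at least
$\sigma$. Fix a Schwartz function $\Phi\geq0$ on $\R^k$ with $\Phi\geq1$ on the
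unit ball and $\hat\Phi$ supported in the open unit ball. If
$r\geq\rho:=(\lambda\sigma)^{-1}$, only the constant term of $W$ contributes to
$\int W(\lambda y)\Phi((y-y_0)/r)\,dy$. Together with~\eqref{eq:Wbounds} this
gives, for all $r>0$,
\begin{equation*}
\int_{|y-y_0|<r}W(\lambda y)\,dy\les
m^{-1}\min\big(Nr^k,\ \max(r,\rho)^k\big).
\end{equation*}
On $\Omega$ the variable $z$ is confined to a disc of radius $\lambda^{-1/2}$.
Hence
\begin{equation*}
V(B(x,r))\les\frac Dm\,\min(r^2,\lambda^{-1})\,
\min\big(Nr^k,\ \max(r,\rho)^k\big).
\end{equation*}
For $r\geq\rho$, the product of the two minima is at most
$r^{2-\theta}\lambda^{-\theta/2}r^k=\lambda^{-\theta/2}r^\alpha$. For $r<\rho$
it is at most
\begin{equation*}
r^2(Nr^k)^{1-\theta/k}(\rho^k)^{\theta/k}
=N^{1-\theta/k}(\lambda\sigma)^{-\theta}r^\alpha
\leq\lambda^{-\theta/2}r^\alpha
\end{equation*}
by~\eqref{H3}. Thus $[V]_\alpha\les L^6\lambda^{1-\theta/2}m^{-1}$,
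and~\eqref{H4} gives~\eqref{eq:small}.

{\em The error.} By~\eqref{eq:Helmholtz} and the definition of $V$, on $\Omega$
we have
\begin{equation*}
(-\Delta+V-E)v=-\mathcal R-\1_{\Omega\setminus G}\,DF(\lambda y)\chi .
\end{equation*}
Because $F$ is a constant multiple of $U^{q-1}$, it satisfies
$|F(\lambda y)|\leq L^{-(q-1)/2}\|F\|_\infty$ on $\Omega\setminus G$. So the
right side is $O(\lambda^4L^{-q/2})$.

Fix $\vp\in C_c^\infty(B(0,1))$ with $\vp=1$ on $B(0,\frac12)$, and put
$u_0=\vp(X)v$. Where $\vp(X)$ is not locally constant we have
$\chi\leq e^{-L/2}$. By~\eqref{eq:vderivatives}, the terms in which $\Delta$
falls on the cutoff are $O(\lambda^4e^{-L/2})$. Altogether
\begin{equation*}
\|(-\Delta+V-E)u_0\|_2\les\lambda^4\big(L^{-q/2}+e^{-L/2}\big),\qquad
\|u_0\|_{H^s}\leq C_{n,s}\lambda^{1+2s}.
\end{equation*}
It remains to normalize. From~\eqref{eq:peak} and~\eqref{eq:gsmall} we get
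$|v(0)|\geq\frac14\chi(0)\|U\|_\infty\gtr1$. Since $|\nabla v|\les\lambda^3$, it
follows that $|u_0|\gtr1$ on a ball of radius comparable to $\lambda^{-3}$. So
$\|u_0\|_2\gtr\lambda^{-3n/2}$. The function $u=u_0/\|u_0\|_2$ has the required
properties, with the implied constant in~\eqref{eq:error} absorbed by a factor
of $\lambda\geq L_0^7$.
\end{proof}

\section{The Counterexamples} \label{sec:counterexample}

We now need closed pairs satisfying \eqref{H1}--\eqref{H4}. When $k\geq3$,
lattice points on a sphere will do. The threshold in Theorem~\ref{thm:main}(a)
comes from the competition between~\eqref{H3}, which limits the radius of the
sphere, and~\eqref{H4}, which requires it to contain many points.

\begin{lemma} \label{lem:lattice}
Let $k\geq3$ and $\frac k{k-1}<\theta\leq\frac53$. There is $\eta>0$ such that,
for every large $\lambda$, the hypotheses of Proposition~\ref{prop:quasimode}
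can be satisfied with $L=\lambda^\eta$. The right side of~\eqref{eq:error} is
then at most $\exp(-\frac13\lambda^\eta)$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $k$ and $\theta$, and let $q$ be the largest
even integer not exceeding $L=\lambda^\eta$. Put
$M_1=\lambda^{\theta/(2k)}/(3L)$. The shell $\frac12M_1\leq|\xi|\leq M_1$
contains $\gtr M_1^k$ points of $\Z^k$, and these lie on at most $M_1^2$ spheres
centered at the origin. So there is $M\in[\frac12M_1,M_1]$ with $M^2\in\Z$ for
which
\begin{equation*}
S=\{\xi/M:\ \xi\in\Z^k,\ |\xi|=M\}
\end{equation*}
has $\#S\gtr M^{k-2}$. All sumsets of $S$ lie in $M^{-1}\Z^k$. Hence $(S,q)$ is
closed, and
\begin{equation*}
\sigma\geq M^{-1},\qquad N\leq(3qM)^k\leq\lambda^{\theta/2}.
\end{equation*}
This gives~\eqref{H1} for large $\lambda$. It also gives~\eqref{H3}, since
$N^{1-\theta/k}\sigma^{-\theta}\leq(3qM)^k$.

For large $\lambda$ we have $N^{2/q}\leq\lambda^{2/q}\leq2$, so
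\begin{equation*}
m\gtr M^{k-2}\gtr L^{2-k}\lambda^{\theta(k-2)/(2k)} .
\end{equation*}
The inequality $\frac{\theta(k-2)}{2k}>1-\frac\theta2$ is equivalent to
$\theta>\frac k{k-1}$. Thus~\eqref{H4} holds when $\eta$ is small and $\lambda$
is large.

A sphere of radius at most $qM$ about the origin contains at most
$2(3qM)^{k-1}$ lattice points, because $k-1$ coordinates determine the last one
up to sign. Grouping the points of $M\Gamma$ by the integer $j=|\xi|^2$, we find
\begin{equation*}
b^2\les(qM)^{k-1}\sum_{j\neq M^2}\frac{M^4}{(j-M^2)^2}\les L^{k-1}M^{k+3}.
\end{equation*}
Consequently
\begin{equation*}
b\,(1+N^{1/2}m^{-1})\les L^k\big(M^{(k+3)/2}+M^{7/2}\big)
\les L^k\lambda^{35/36},
\end{equation*}
where we used $M\leq\lambda^{\theta/(2k)}$, $k\geq3$ and $\theta\leq\frac53$.
This gives~\eqref{H2} for small $\eta$ and large $\lambda$. The last assertion
follows from $q\geq L-2$.
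\end{proof}

When $k=2$, condition~\eqref{H4} asks for $m$ to be at least a small positive
power of $\lambda$. The divisor bound rules this out for $\Z^2$. We identify
$\R^2$ with $\C$ and use number fields of growing degree instead. Recall that a
CM field is a totally imaginary quadratic extension of a totally real number
field, and that complex conjugation commutes with all of its embeddings
into~$\C$.

\begin{theorem}[{\cite[Lemma 2.2 and proof of Theorem 1.1]{Al26}}]
\label{thm:fields}
There are an integer $Q\geq1$ and CM fields $K\subset\C$ of arbitrarily large
degree $2\ell$ such that $Q^{-1}\OK$ contains at least $2^\ell$ numbers of
modulus one. Here $\OK$ is the ring of integers of $K$, and $Q$ is independent
of $K$.
\end{theorem}

\begin{lemma} \label{lem:fields}
Let $n=4$ and $A\geq1$. There is $\delta(A)\in(0,1)$ such that, for
$2<\alpha\leq2+\delta(A)$, the hypotheses of Proposition~\ref{prop:quasimode}
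can be satisfied along a sequence with $L\to\infty$ and $\lambda\to\infty$. The
right side of~\eqref{eq:error} is then at most $2\lambda^{-3A-5}$.
\end{lemma}

\begin{proof}
Fix an even integer $q$ so large that
\begin{equation} \label{eq:qchoice}
q\geq2a(3A+18),\qquad{\rm where}\quad a=160\log_2(3qQ).
\end{equation}
Set $\delta(A)=22/a$. For a field $K$ from Theorem~\ref{thm:fields} with $\ell$
large, put
\begin{equation*}
S=\{\omega\in Q^{-1}\OK:|\omega|=1\},\quad
\Lambda=(3qQ)^\ell,\quad L=2^{\ell/20},\quad \lambda=\Lambda^8=L^a .
\end{equation*}
Let $\iota_1,\ldots,\iota_\ell$ be embeddings of $K$ into $\C$, one from each
conjugate pair, with $\iota_1$ the inclusion. For $0\neq\xi\in\OK$ the norm of
$\xi$ is a nonzero integer, so
\begin{equation} \label{eq:norm}
\prod_{i=1}^\ell|\iota_i\xi|\geq1 .
\end{equation}
Since $K$ is a CM field, $|\iota_i\omega|=1$ for all $\omega\in S$ and all $i$.
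Therefore, if $\gamma\in jS$ with $j\leq q$, then $Q\gamma\in\OK$ and
$|\iota_i(Q\gamma)|\leq qQ$ for all $i$.

By~\eqref{eq:norm}, distinct elements of $\OK$ differ by at least $1$ in some
embedding. Comparing volumes of polydiscs in $\C^\ell$ shows that $S$ is finite
and
\begin{equation*}
N\leq(2qQ+1)^{2\ell}\leq\Lambda^2 .
\end{equation*}
The pair $(S,q)$ is closed because $\Gamma\subset Q^{-1}\OK$.
Applying~\eqref{eq:norm} to $\xi=Q\gamma$ with $0\neq\gamma\in qS$ gives
$\sigma\geq\Lambda^{-1}$. For $\gamma\in\Gamma\setminus S$, apply it to
$\xi=Q^2(\gamma\bar\gamma-1)$. This is a nonzero algebraic integer whose
conjugates have modulus at most $(qQ)^2$, so
$\big||\gamma|^2-1\big|\geq\Lambda^{-2}$. Hence $b\leq\Lambda^3$.

We can now check the hypotheses. By~\eqref{eq:qchoice},
$N\leq\Lambda^2=L^{a/4}\leq\min(\lambda,L^q)$, which is~\eqref{H1}. It follows
that $m\geq2^\ell L^{-2}=L^{18}$. On the other hand
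\begin{equation*}
\lambda^{1-\theta/2}=L^{a(\alpha-2)/2}\leq L^{11},
\end{equation*}
so~\eqref{H4} holds. The left side of~\eqref{H2} is at most
$2\Lambda^4=2\lambda^{1/2}\leq\lambda L^{-7}$. The left side of~\eqref{H3} is at
most $\Lambda^{2-\theta}\Lambda^\theta=\lambda^{1/4}\leq\lambda^{\theta/2}$.
Also $L\geq\max(L_0,q)$ once $\ell$ is large.

Finally, the right side of~\eqref{eq:error} equals
$\lambda^{13}(\lambda^{-q/(2a)}+e^{-L/2})$. By~\eqref{eq:qchoice} this is at
most $2\lambda^{-3A-5}$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) we have $\theta>1+\frac1{n-3}=\frac k{k-1}$, and we apply
Lemma~\ref{lem:lattice}. If $\theta>\frac53$, we apply it with
$\alpha'=n-\frac53$ in place of $\alpha$, noting that
$[V]_\alpha\leq[V]_{\alpha'}$ for functions supported in the unit ball. In case
(b) we apply Lemma~\ref{lem:fields}. In either case
Proposition~\ref{prop:quasimode} provides triples
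$(V_\lambda,u_\lambda,E_\lambda)$, along a sequence $\lambda\to\infty$, with
$[V_\lambda]_\alpha\to0$ and
\begin{equation*}
\|(-\Delta+V_\lambda-E_\lambda)u_\lambda\|_2\leq\tau(\lambda):=
\begin{cases}
\exp(-\frac13\lambda^\eta)&\text{in case (a)},\\
2\lambda^{-3A-5}&\text{in case (b)}.
\end{cases}
\end{equation*}

For $j\geq1$ let $x_j=(2^{-j},0,\ldots,0)$ and $\rho_j=2^{-j-3}$. The balls
$B(x_j,2\rho_j)$ are disjoint and lie in the unit ball. For a value $\lambda_j$
to be chosen, define
\begin{equation*}
V_j(x)=\rho_j^{-2}V_{\lambda_j}\Big(\frac{x-x_j}{\rho_j}\Big),\quad
u_j(x)=\rho_j^{-n/2}u_{\lambda_j}\Big(\frac{x-x_j}{\rho_j}\Big),\quad
E_j=\rho_j^{-2}E_{\lambda_j}.
\end{equation*}
Then $[V_j]_\alpha=\rho_j^{n-2-\alpha}[V_{\lambda_j}]_\alpha$. Choose
$\lambda_j$ so large that $[V_j]_\alpha\leq2^{-j}\eps$ and
$\lambda_j\geq2\rho_j^{-2}$. It follows that
$\lambda_j^2\leq E_j\leq\lambda_j^3$, and that each Sobolev norm of $u_j$ is
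polynomially bounded in $E_j$. The support of $u_j$ lies in a ball of radius
$\rho_j\to0$.

The sum $V=\sum_jV_j$ is nonnegative, is locally bounded away from the origin,
and satisfies $[V]_\alpha\leq\eps$. Lemma~\ref{lem:spectrum} with $Z=\{0\}$
gives the spectral assertions. Since $V=V_j$ on the support of $u_j$,
\begin{equation*}
\|(H-E_j)u_j\|_2\leq\rho_j^{-2}\tau(\lambda_j)
\leq\tfrac12\lambda_j\tau(\lambda_j).
\end{equation*}

For the singular version, start from a smaller $\eps$ and replace each $V_j$ by
a measure $V_j^{h_j}$ from Lemma~\ref{lem:singular}. Take $h_j$ so small that
this measure is supported in $B(x_j,2\rho_j)$ and
$\|(V_j^{h_j}-V_j)u_j\|_{H^{-1}}\leq\frac12\lambda_j\tau(\lambda_j)$. The
support $Z$ of the new sum has Hausdorff dimension at most $\alpha$. A closed
set of dimension less than $n-1$ has measure zero and connected complement, so
Lemma~\ref{lem:spectrum} applies again.

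In both versions $\|(H-E_j)u_j\|_{H^{-1}}\leq\lambda_j\tau(\lambda_j)$. By
Lemma~\ref{lem:dynamics},
\begin{equation*}
\|e^{-itH}u_j-e^{-itE_j}u_j\|_2\leq2\lambda_j^4\,\tau(\lambda_j)(1+|t|).
\end{equation*}
When the $\lambda_j$ are large, $2\lambda_j^4\tau(\lambda_j)$ is at most
$\exp(-E_j^{\eta/4})$ in case (a) and at most $E_j^{-A}$ in case (b). This
proves~\eqref{eq:trapped}. That estimate is impossible for the free evolution,
so $V\neq0$. By the mass distribution principle, the support of the singular
version therefore has dimension exactly $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:failure}]
For large $j$, estimate~\eqref{eq:trapped} implies
\begin{equation} \label{eq:overlap}
|\la e^{-itH}u_j,u_j\ra|\geq\tfrac12\qquad{\rm whenever}\quad
|t|\leq T_j:=(4\eps_j)^{-1},
\end{equation}
and $T_j\to\infty$. For each $r>2$, H\"older's inequality gives
$\|u_j\|_{r'}\leq|\supp u_j|^{\frac12-\frac1r}\to0$. By~\eqref{eq:overlap},
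\begin{equation*}
\inf_{0\leq t\leq T}\|e^{-itH}u_j\|_r\geq\big(2\|u_j\|_{r'}\big)^{-1}\to\infty .
\end{equation*}
This contradicts~\eqref{eq:noStrichartz} and~\eqref{eq:nodispersive}.

For $r$ close to $2$ the space $L^{r'}$ embeds into $H^{-s}$, so
$\|u_j\|_{H^{-s}}\to0$. Since $\chi u_j=u_j$, the same duality argument
contradicts~\eqref{eq:nosmoothing}.

Finally, \eqref{eq:overlap} shows that the left side of~\eqref{eq:nodecay} with
$f=u_j$ is at least $\frac12T_j^{1/p}$. In case (a) this grows faster than any
power of $E_j$, while the right side grows at most polynomially.
\end{proof}

\end{document}
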